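\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}

\title{\textbf{Arborescent links and the slice-ribbon conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the slice-ribbon conjecture for arborescent links with any number of components. We prove that if such a link is topologically concordant to a completely split link, then it is the upper end of a smooth ribbon concordance from a split union of arborescent knots. Hence the conjecture for arborescent links is equivalent to the conjecture for arborescent knots. It holds unconditionally when the components are unknots or two-bridge knots, and when they are unknots every topologically slice arborescent link is ribbon. We need no definiteness assumption on the plumbing graph, and the conclusions concern the link itself and not one of its mutants. The main tool is a loop theorem for the double branched cover.
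\end{abstract}

\tableofcontents

\section{Introduction}

A link in $S^3$ is \emph{smoothly} (respectively \emph{topologically}) \emph{slice} if its components bound disjoint smooth (respectively locally flat) discs in $D^4$. It is \emph{ribbon} if it bounds disjoint smooth discs on which the radial function has no local maxima. The slice-ribbon conjecture, in its form for links, predicts that every smoothly slice link is ribbon.

The conjecture has been tested mostly on arborescent knots, whose double branched covers are plumbed 3-manifolds. Lisca \cite{Lis} proved it for two-bridge knots by means of Donaldson's diagonalization theorem. Greene and Jabuka \cite{GJ} and Lecuona \cite{Lec} extended the method to families of pretzel and Montesinos knots.

Aceto \cite{Ace} adapted it to links. He considered a family $\mathcal F$ of plumbed 3-manifolds with $b_1=1$ which bound semidefinite plumbings, and determined which of them bound a rational homology $S^1\times D^3$. As a consequence he announced that a slice two-component arborescent link whose double branched cover lies in $\mathcal F$ has a ribbon mutant. Two obstacles stand between this and the conjecture. Donaldson's theorem needs a semidefinite plumbing, and the double branched cover does not distinguish mutants. Aceto, Kim, Park and Ray \cite{AKPR} overcame the second obstacle for two-component pretzel links with four strands. The general problem is the following.

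\begin{question}\label{q}
Which arborescent links are slice, and are they ribbon?
\end{question}

A knot can be tied into any component of a link, so Question \ref{q} contains the same question for knots. Our main result says that it contains nothing more. A link is \emph{completely split} if its components lie in disjoint balls. A \emph{fusion} of a link is the result of a sequence of band moves, each of which lowers the number of components.

\begin{theorem}\label{main}
For an arborescent link $L$ the following conditions are equivalent.
\begin{enumerate}
\item $L$ is topologically concordant to a completely split link.
\item $L$ is a fusion of a completely split link of arborescent knots.
\item There is a ribbon concordance from a completely split link of arborescent knots to $L$.
\end{enumerate}
\end{theorem}

The proof gives a finite procedure which decides whether these conditions hold, and finds the bands if they do (Remark \ref{algorithm}).

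\begin{corollary}\label{cor}
\begin{enumerate}
\item The slice-ribbon conjecture holds for all arborescent links if and only if it holds for all arborescent knots.
\item It holds for every arborescent link whose components are unknots or two-bridge knots.
\item An arborescent link with unknotted components is topologically slice if and only if it is ribbon.
\item An arborescent link is smoothly slice if and only if it is topologically slice and each of its components is smoothly slice.
\end{enumerate}
\end{corollary}

A condition on the plumbing graph can replace the condition on the components.

\begin{theorem}\label{null}
Let $L$ be the arborescent link of a weighted planar tree. Suppose that the intersection matrix of the tree has a non-zero null vector which does not vanish at any vertex of valence at least three. If $L$ is topologically slice, then it is ribbon.
\end{theorem}

By the Perron--Frobenius theorem this applies to every degenerate semidefinite tree, and so to the family $\mathcal F$. Thus in the statement announced in \cite{Ace} no mutation is needed, and the slice discs need not be smooth. We prove nothing new about arborescent knots, and we do not determine all the plumbed manifolds that bound a rational homology $S^1\times D^3$. Our argument uses the branch set.

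Here is the idea. Let $Y$ and $W$ be the double branched covers of a slice link and of its slice discs, and let $\Gamma$ be the quotient of $\pi_1W$ by the intersection of its rational derived series. If the link has more than one component, then $\Gamma$ is non-trivial. The components of the branch set bound discs in $W$, so they lie in the kernel of $\pi_1Y\to\Gamma$. Our loop theorem, Theorem \ref{technical}, turns this kernel into geometry: it finds a Conway sphere whose preimage is a torus on which exactly one slope dies in $\Gamma$. Two band moves on this sphere split the link into two simpler ones. These are not obviously slice, but they inherit all the algebraic properties we used, and we conclude by induction.

The model for this argument is the loop theorem of Casson and Gordon for fibered ribbon knots \cite{CG}. They use duality to show that a cover of the fiber is planar, and then apply Maskit's theorem \cite{Mas}. Our manifolds need not fiber. In place of the fiber we use an order on $\Gamma$, and push loops to infinity along Seifert fibers in the two directions it determines. The vanishing statement that results, Lemma \ref{linking}, is a form of the self-annihilation of higher-order linking forms due to Cochran, Orr and Teichner \cite{COT}. The use of shortest curves to obtain an invariant torus goes back to Meeks and Yau \cite{MY}.

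Section \ref{arb} recalls arborescent links and fixes our terminology. Section \ref{obs} sets up the obstruction, and Section \ref{con} constructs ribbon concordances. In Section \ref{res} we deduce the results above from Theorem \ref{technical}, whose proof occupies Sections \ref{seif} and \ref{end}.

\section{Arborescent links and plumbed manifolds}\label{arb}

The material of this section is standard; see \cite{BS,Mon}. We write $\mu(L)$ for the number of components of a link $L$, $Y=\Sigma(L)$ for its double branched cover and $\iota$ for the covering involution. The components of the fixed set of $\iota$ are the \emph{branch curves}. Recall that $H_1(Y;\F_2)$ has dimension $\mu(L)-1$.

\subsection{Presentations}

Let $P$ be a pair of pants. A \emph{block} is $P\times S^1$ with the involution given by a reflection of $P$ preserving each boundary circle and a reflection of $S^1$. Its \emph{fibers} are the circles $\{p\}\times S^1$. We give the solid torus the involution $(z,w)\mapsto(\bar z,\bar w)$, whose quotient is a rational tangle. On each boundary torus these involutions have four fixed points and act by $-1$ on first homology.

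\begin{definition}
A \emph{presentation} of $L$ is an $\iota$-invariant decomposition of $\Sigma(L)$ along tori into blocks and solid tori, whose dual graph is a tree. Its \emph{size} is the number of blocks. A link is \emph{arborescent} if it has a presentation.
\end{definition}

These are the links built from rational tangles by tangle sums. The class is closed under connected sum. A weighted planar tree determines such a link, whose double branched cover is the 3-manifold plumbed along the tree. A vertex of valence $d\geq3$ contributes $d-2$ blocks, and their fibers are those of the circle bundle at that vertex. The links with a presentation of size zero are the two-bridge links, among which we count the unknot and the two-component unlink. The last is the only one with $\pi_1\Sigma(L)$ infinite.

\subsection{Cuts}

We use two ways of dividing $Y=\Sigma(L)$ into manifolds $Y_1=\Sigma(L_1)$ and $Y_2=\Sigma(L_2)$.

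A \emph{sphere cut} is performed on an invariant sphere containing two fixed points. We cut along it and attach two balls. Then $L$ is a connected sum of $L_1$ and $L_2$, and so it is obtained from the split union $L_1\sqcup L_2$ by one band move.

A \emph{torus cut} is performed on an invariant separating torus $T$ containing four fixed points, along a slope $s$ on $T$. We cut along $T$ and attach two solid tori with meridian $s$. The slope determines two disjoint arcs on the Conway sphere $T/\iota$, which join the four points of $L$ in pairs. Band moves along these arcs turn $L$ into $L_1\sqcup L_2$. Hence $L$ is obtained from $L_1\sqcup L_2$ by two band moves, and
\begin{equation}\label{bands}
\mu(L_1)+\mu(L_2)\leq\mu(L)+2 .
\end{equation}
If equality holds, then $L$ is a fusion of $L_1\sqcup L_2$.

\subsection{Reduced presentations}

Suppose that a solid torus of a presentation is attached to a block. Let $\alpha\geq0$ be the number of times its meridian meets the fiber. A presentation of positive size is \emph{reduced} if $\alpha\geq2$ for all of its solid tori.

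\begin{lemma}\label{reduce}
Suppose that $L$ has a presentation of size $m\geq1$ which is not reduced. Then either one block can be removed, leaving a presentation of $L$ of size $m-1$, or the fiber of some block is null-homotopic and a sphere cut produces two links with presentations of size less than $m$.
\end{lemma}

\begin{proof}
If $\alpha=1$, the block and the solid torus form a product $T^2\times I$, which can be removed. If $\alpha=0$, the fiber is a meridian. Choose a reflection-invariant arc in $P$ which has both ends on the filled boundary circle and separates the other two. The annulus over this arc and two meridian discs form the required sphere.
\end{proof}

In a reduced presentation, merge adjacent blocks whose fibers are isotopic, and extend the fibration over the solid tori. This divides $Y$ along incompressible tori into Seifert fibered \emph{pieces}, and adjacent pieces have non-isotopic fibers. The base of a piece is a sphere with holes and cone points, which we call its \emph{special points}. There are at least three of them. The involution covers a reflection of the base, whose mirror passes through all the special points.

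\begin{definition}
A \emph{Conway torus} of a reduced presentation is either a torus between two pieces, or the preimage of a simple closed curve in the base of a piece which is invariant under the reflection, meets the mirror twice, and has at least two special points on each side.
\end{definition}

Given a Conway torus, we can divide the pieces into blocks in such a way that it lies between two blocks. This changes neither the size nor the fibers. So a cut on a Conway torus, along any slope, produces two links with presentations of smaller size.

\begin{lemma}\label{branch}
Suppose that $L$ has a reduced presentation and that $\pi_1Y$ is infinite. Then no branch curve is null-homotopic in $Y$. Moreover, a piece whose base is a disc with two cone points of order two contains a branch curve.
\end{lemma}

\begin{proof}
The manifold $Y$ is aspherical. A null-homotopic branch curve would lift to a circle fixed by an involution of the universal cover. This is impossible, because by Smith theory the fixed set of such an involution is $\F_2$-acyclic. A piece as in the second statement covers the sum of two rational tangles with even denominators, and such a sum has a closed component.
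\end{proof}

\section{The obstruction}\label{obs}

\subsection{Solvable coefficients}

Let $W$ be a compact, connected, oriented topological 4-manifold and let $\pi=\pi_1W$. Put $\pi^{(0)}=\pi$, and let $\pi^{(k+1)}$ be the kernel of $\pi^{(k)}\to H_1(\pi^{(k)};\Q)$. Define
$$
\Gamma_k=\pi/\pi^{(k)},\qquad \Gamma=\pi\Big/\bigcap_k\pi^{(k)} .
$$
These groups are torsion-free. A loop in $\partial W$ is \emph{dead} if it is trivial in $\Gamma$. A dead loop lies in $\pi^{(k+1)}$ for every $k$. Therefore
\begin{equation}\label{deadbounds}
\text{every lift of a dead loop to the $\Gamma_k$-cover of $W$ is rationally null-homologous.}
\end{equation}

Each $\Gamma_k$ is poly-(torsion-free abelian), so the following facts from \cite[Section 2]{COT} apply. The ring $\Q\Gamma_k$ is an Ore domain, and we denote its skew field of fractions by $\K_k$. A map of finite complexes over $\Gamma_k$ which is an isomorphism on rational homology is also an isomorphism on homology with coefficients in $\K_k$. If $X$ is a connected finite complex and $\pi_1X\to\Gamma_k$ is non-trivial, then $H_0(X;\K_k)=0$ and $\dim H_1(X;\K_k)\leq b_1(X)-1$.

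For a component $Y$ of $\partial W$ put
$$
\beta_k(Y)=\dim H_1(Y;\K_k)-\dim H_0(Y;\K_k)+2 .
$$
If $\pi_1Y\to\Gamma_k$ is trivial, then $\beta_k(Y)=b_1(Y)+1$. So for $Y=\Sigma(L)$ we always have
\begin{equation}\label{nullity}
\beta_k(Y)\leq b_1(Y)+1\leq\mu(L).
\end{equation}

\subsection{Admissible links}

\begin{definition}
A link $L$ is \emph{admissible} if $Y=\Sigma(L)$ is a boundary component of a manifold $W$ as above, such that:
\begin{enumerate}
\item[\rm(A1)] $H_2(W;\K_k)=0$ for all large $k$;
\item[\rm(A2)] $\beta_k(Y)=\mu(L)$ for all large $k$;
\item[\rm(A3)] $\iota$ takes dead loops to dead loops, and every branch curve is dead.
\end{enumerate}
\end{definition}

When we speak of an admissible link, a choice of $W$ is understood.

\begin{proposition}\label{slice}
A topologically slice link is admissible. One can choose $W$ so that $H_1(Y;\Q)\to H_1(W;\Q)$ is injective.
\end{proposition}

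\begin{proof}
Let $W$ be the double cover of $D^4$ branched along $n=\mu(L)$ slice discs. A wedge of $n$ meridians maps to the exterior of the discs by a homology equivalence. By the transfer sequence, the induced map of double covers is an $\F_2$-homology equivalence. Attach 2-cells along the lifted squares of the meridians. We obtain, up to homotopy, a map from a wedge of $n-1$ circles to $W$ which is an isomorphism on homology with coefficients in $\F_2$. It is then an isomorphism with coefficients in $\Q$ and in $\K_k$ as well.

For both of these coefficients $H_2(W)=H_3(W)=0$. By duality $H_i(Y)\to H_i(W)$ is an isomorphism for $i=0,1$. This gives (A1), (A2) and the last assertion. The involution extends to $W$, and the branch curves bound its fixed discs. This gives (A3).
\end{proof}

\begin{lemma}\label{knot}
If $L$ is admissible and every loop in $\Sigma(L)$ is dead, then $L$ is a knot.
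\end{lemma}

\begin{proof}
Let $k$ be large. By (A1) and duality $H_2(W,\partial W;\K_k)=0$, so $H_1(Y;\K_k)\to H_1(W;\K_k)$ is injective. Its domain is $H_1(Y;\Q)\otimes\K_k$, and by \eqref{deadbounds} the map is zero. Hence $b_1(Y)=0$ and $\mu(L)=\beta_k(Y)=1$.
\end{proof}

\subsection{Chains going to infinity}

Choose an ordering of each torsion-free abelian group $\pi^{(k)}/\pi^{(k+1)}$. Call a non-trivial element of $\Gamma$ or of $\Gamma_k$ \emph{positive} if its class is positive in the first of these quotients in which it is non-zero. Write $g<g'$ if $g'g^{-1}$ is positive. This defines orders on $\Gamma$ and on the $\Gamma_k$ which are invariant under right multiplication. A positive element of $\Gamma$ is positive in $\Gamma_k$ whenever it is non-trivial there.

Let $\widetilde Y$ be the preimage of $Y$ in the $\Gamma$-cover of $W$, with $\Gamma$ acting on the left. It may be disconnected. A loop in $Y$ lifts to a loop in $\widetilde Y$ exactly when it is dead. A \emph{positive chain} is a finite sum of locally finite chains of the form
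\begin{equation}\label{cone}
\sum_{i_1,\dots,i_r\geq0}h_1^{i_1}\cdots h_r^{i_r}\,z .
\end{equation}
Here $z$ is a finite singular 2-chain in $\widetilde Y$, $r\geq0$, and $h_1,\dots,h_r$ are positive elements which form a basis of a free abelian subgroup of $\Gamma$. A \emph{negative chain} is defined in the same way, with all $h_i<1$.

\begin{lemma}\label{linking}
Assume {\rm(A1)}. Let $c_+$ be a positive chain and $c_-$ a negative chain whose boundaries are the same finite 1-cycle $x$. Then the locally finite cycle $c_+-c_-$ has intersection number zero with every loop $y$ in $\widetilde Y$.
\end{lemma}

\begin{proof}
We first pass to $\Gamma_k$. Let $A$ be one of the finitely many abelian groups occurring in $c_\pm$. The kernels of the maps $A\to\Gamma_k$ form a decreasing sequence of direct summands with trivial intersection. So there is $k_0$ such that all these groups embed in $\Gamma_k$ for $k\geq k_0$. For such $k$, the chains $c_\pm$ project to locally finite chains in the $\Gamma_k$-cover of $Y$. The intersection number of the projections of $c_+-c_-$ and $y$ is
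$$
\sum_{u\in\ker(\Gamma\to\Gamma_k)}(c_+-c_-)\cdot uy .
$$
If $uy$ meets a term \eqref{cone}, then $u$ lies in one of finitely many cosets $Ag$. Each of these cosets contains at most one element of $\ker(\Gamma\to\Gamma_{k_0})$. So for large $k$ only $u=1$ contributes. Fix such a $k$, for which also $H_2(W;\K_k)=0$. It is enough to prove the lemma in the $\Gamma_k$-cover $W_k$ of $W$.

Let $M_+$ be the space of formal sums $\sum a_gg$, with $a_g\in\Q$ and $g\in\Gamma_k$, whose support is well-ordered. It is a right $\Q\Gamma_k$-module. Dubrovin's theorem \cite{Dub} states that, for any right-ordered group, each non-zero element of the group algebra acts bijectively on this module. By the Ore condition $M_+$ is therefore a vector space over $\K_k$, and so $H_2(W;M_+)=0$. The same holds for the module $M_-$ defined by the opposite order.

A finitely generated commutative monoid generated by positive elements is well-ordered, and so are its right translates. Thus $c_\pm$ is a chain of $W$ with coefficients in $M_\pm$. By \eqref{deadbounds} the cycle $x$ bounds a finite rational chain $w$ in $W_k$. Then $c_\pm-w$ is a 2-cycle with coefficients in $M_\pm$, so it bounds a locally finite chain in $W_k$.

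By \eqref{deadbounds} the loop $y$ also bounds in $W_k$. By Poincar\'e--Lefschetz duality there is a compactly supported rational 2-cocycle $\zeta$ on $W_k$ whose restriction to the boundary is dual to $y$. It vanishes on locally finite boundaries, so
$$
(c_+-c_-)\cdot y=\pm\bigl(\zeta(c_+-w)-\zeta(c_--w)\bigr)=0. \qedhere
$$
\end{proof}

\subsection{Cutting an admissible link}

Suppose that the fundamental group of a torus in $Y$ has infinite cyclic image in $\Gamma$. Then the kernel is generated by a single slope, which we call the \emph{dead slope}.

\begin{proposition}\label{cut}
Let $L$ be admissible. Let $L_1,L_2$ be obtained from it either by a sphere cut, or by a cut along the dead slope of a torus with infinite cyclic image in $\Gamma$. Then $L$ is a fusion of $L_1\sqcup L_2$, and $L_1$ and $L_2$ are admissible. A loop which avoids the cutting surface is dead after the cut if and only if it was dead before.
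\end{proposition}

\begin{proof}
Let $S$ be the cutting surface. If $S$ is a sphere, attach a 3-handle to $W$ along it. If $S$ is a torus, attach $(D^2\times S^1)\times I$ along a neighbourhood $S\times I$, matching $\partial D^2$ with the dead slope. Call the result $W'$. In its boundary $Y$ is replaced by $Y_1\sqcup Y_2$. We have killed at most one dead loop, so $W'$ has the same groups $\Gamma_k$ and $\Gamma$ as $W$. This proves the last assertion. It follows that the involutions of $Y_1$ and $Y_2$ preserve dead loops.

\emph{Conditions {\rm(A1)} and {\rm(A2)}.} A 3-handle does not enlarge $H_2$. In the sphere case the Mayer--Vietoris sequence gives $\beta_k(Y_1)+\beta_k(Y_2)=\beta_k(Y)+1$, while $\mu(L_1)+\mu(L_2)=\mu(L)+1$.

In the torus case take $k$ so large that $\pi_1S$ has non-trivial image in $\Gamma_k$. Then $S$ and the solid tori are $\K_k$-acyclic. Hence $H_2(W';\K_k)=0$ and
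$$
\beta_k(Y_1)+\beta_k(Y_2)=\beta_k(Y)+2=\mu(L)+2 .
$$
Comparing with \eqref{nullity} and \eqref{bands}, we see in both cases that $\beta_k(Y_i)=\mu(L_i)$ and that $L$ is a fusion of $L_1\sqcup L_2$.

\emph{The new branch curves are dead.} Let $\widetilde S$ be a component of the preimage of $S$ in $\widetilde Y$. If $S$ is a sphere, then $\widetilde S$ is a positive chain with $r=0$. If $S$ is a torus, then $\widetilde S$ is a cylinder, and a lift of the dead slope divides it into a positive chain and a negative chain. In both cases Lemma \ref{linking} shows that every loop in $\widetilde Y$ transverse to $\widetilde S$ crosses it an even number of times.

Let $\tilde\gamma$ be a lift of a branch curve of $Y$. By (A3) it is a loop, and on its component of $\widetilde Y$ there is a lift $\tilde\iota$ of $\iota$ which fixes it pointwise. Suppose that $\tilde\gamma$ meets $\widetilde S$. Then $\tilde\iota$ preserves $\widetilde S$ and has exactly two fixed points on it. By parity, $\tilde\gamma$ passes through both.

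Now cut $\widetilde Y$ along all the surfaces $\widetilde S$ and attach copies of $D^3$ or $D^2\times\R$. This gives the $\Gamma$-covers of $Y_1$ and $Y_2$. In each copy attached to a surface met by $\tilde\gamma$, the two fixed points of $\tilde\iota$ are joined by a fixed arc. So the finitely many arcs into which $\tilde\gamma$ was cut close up into loops. Every branch curve of $Y_1$ or $Y_2$ is covered by such a loop. Since $\Gamma$ is torsion-free, it is dead.
\end{proof}

\section{Constructing ribbon concordances}\label{con}

There is a \emph{ribbon concordance} from $L_0$ to $L$ if $L$ is a fusion of the split union of $L_0$ with an unlink, in such a way that each component of $L$ receives exactly one component of $L_0$. A link is ribbon if it is a fusion of an unlink. In particular, if $L_0$ is ribbon then so is $L$.

Miyazaki \cite{Miy} showed that there is a ribbon concordance from a connected sum of knots to any band sum of the same knots. We need the version for links.

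\begin{proposition}\label{fusion}
Let $L$ be a fusion of a completely split link $\Lambda$. For each component of $L$, form the connected sum of the components of $\Lambda$ that it receives. Let $L_0$ be the split union of these knots. Then there is a ribbon concordance from $L_0$ to $L$.
\end{proposition}

\begin{proof}
We may assume that the bands are disjoint and attached to $\Lambda$. Together with the components of $\Lambda$ they form a forest. Call such a system of bands \emph{standard} if the trees lie in disjoint balls and there are disjoint spheres $S_b$, one for each band $b$, such that $S_b$ crosses $b$ in one arc and misses $\Lambda$ and the other bands. Fusion along a standard system gives $L_0$, however many full twists the bands have.

The given system is obtained from a standard one by changing finitely many crossings, each between a band $b$ and either a strand of $\Lambda$ or a band. We perform these changes simultaneously, along disjoint arcs. A change of the first kind amounts to adding a small circle around $b$ and fusing it with the strand. A change of the second kind amounts to adding two such circles and fusing them with the two edges of the other band.

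Slide the circles around $b$ onto distinct parallel copies of $S_b$. There they bound disjoint discs which miss $L_0$. So the circles form an unlink split from $L_0$, and $L$ is the required fusion.
\end{proof}

\section{Main results}\label{res}

The following loop theorem is proved in Sections \ref{seif} and \ref{end}.

\begin{theorem}\label{technical}
Let $L$ be an admissible link with a reduced presentation, and suppose that not every loop in $\Sigma(L)$ is dead. Then some Conway torus has infinite cyclic image in $\Gamma$.
\end{theorem}

We use it here to prove the statements of the introduction.

\begin{proposition}\label{induction}
An admissible arborescent link is a fusion of a completely split link of arborescent knots.
\end{proposition}

\begin{proof}
We argue by induction on the size of a presentation of $L$. If every loop in $Y$ is dead, then $L$ is a knot by Lemma \ref{knot} and there is nothing to prove. Otherwise $\pi_1Y$ is infinite, because $\Gamma$ is torsion-free. There are three cases.

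If the size is zero, then $L$ is the two-component unlink. If the size is positive and the presentation is not reduced, Lemma \ref{reduce} gives either a smaller presentation or a sphere cut. If the presentation is reduced, Theorem \ref{technical} gives a Conway torus, which we cut along its dead slope.

After either kind of cut, Proposition \ref{cut} shows that $L$ is a fusion of the split union of two admissible links. These have smaller presentations, so the inductive hypothesis applies to them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $L$ is topologically concordant to the split union of knots $J_1,\dots,J_n$. Tie the reversed mirror image of $J_i$ into the $i$-th component of $L$. The resulting link is topologically slice, so it is admissible by Proposition \ref{slice}. Removing the local knots by sphere cuts, we find by Proposition \ref{cut} that $L$ is admissible. Thus (1) implies (2) by Proposition \ref{induction}. Condition (2) implies (3) by Proposition \ref{fusion}, since connected sums of arborescent knots are arborescent. Clearly (3) implies (1).
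\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $L$ be a topologically slice arborescent link with components $L_1,\dots,L_n$. Theorem \ref{main} gives a ribbon concordance from a split union of arborescent knots $K_1,\dots,K_n$ to $L$. It restricts to a ribbon concordance from $K_i$ to $L_i$. If the $L_i$ are smoothly slice, then so are the $K_i$, and so is $L$. If the $K_i$ are ribbon, then so is $L$. This proves (4) and (1).

By \cite[Lemma 3.1]{Gor} the group of $K_i$ embeds in a quotient of the group of $L_i$. So if $L_i$ is unknotted, then $K_i$ is unknotted. This proves (3).

Similarly, the double branched cover of the concordance is a rational homology cobordism without 3-handles. So $\pi_1\Sigma(K_i)$ embeds in a quotient of $\pi_1\Sigma(L_i)$, by \cite[Theorem 1.14]{DLVW}. If $L_i$ is two-bridge, it follows that $\pi_1\Sigma(K_i)$ is finite cyclic. Then $\Sigma(K_i)$ is a lens space or $S^3$, and $K_i$ is two-bridge or trivial \cite{HR}. If in addition $K_i$ is smoothly slice, then it is ribbon by \cite{Lis}. This proves (2).
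\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
The group $H_1(Y;\Z)$ is generated by the fibers at the vertices, and the intersection matrix is a presentation matrix. So the null vector defines a non-zero homomorphism $H_1(Y;\Q)\to\Q$ which is non-zero on the fiber of every block. Choose $W$ as in Proposition \ref{slice}. Then $Y$ contains a loop which is not dead, and no block has a dead fiber.

Both properties persist when a block is removed as in Lemma \ref{reduce}, and when a Conway torus is cut along its dead slope. So in the proof of Proposition \ref{induction} no sphere cut occurs, and we never meet a link all of whose loops are dead. The process ends with unlinks only. Hence $L$ is a fusion of an unlink.
\end{proof}

\begin{example}
Let $a,b\geq3$ be distinct odd integers. The pretzel link $P(a,b,-a,-b)$ is a mutant of the ribbon link $P(a,-a,b,-b)$, and it is not smoothly slice \cite{AKPR}. We check that it is not topologically slice. If it were, the fiber of its double branched cover would not be dead, and we could cut some Conway torus along its dead slope. This torus separates two adjacent strands from the other two. One of the resulting manifolds is Seifert fibered with Euler number zero. It has three exceptional fibers, because $1/a\pm1/b$ is not an integer. So it has a reduced presentation of size one, which has no Conway torus. This contradicts Theorem \ref{technical}.
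\end{example}

\begin{remark}\label{algorithm}
The links produced in Proposition \ref{induction} satisfy $b_1(\Sigma(L_i))=\mu(L_i)-1$, by (A2) and \eqref{nullity}. So each torus cut raises the total first Betti number by one. By the Mayer--Vietoris sequence, its slope must be rationally null-homologous on one side of the torus. Hence there are only finitely many possible moves at each step, and they can be listed without knowing $W$. Conversely, suppose that a sequence of these moves reduces $L$ to knots and unlinks, with equality in \eqref{bands} at each torus cut. Then $L$ satisfies condition (2) of Theorem \ref{main}. The conditions of that theorem are therefore decidable from a presentation. In particular, so is the sliceness of an arborescent link with unknotted components.
\end{remark}

\section{The Seifert pieces}\label{seif}

We prove Theorem \ref{technical} by contradiction. In this section and the next, $L$ is an admissible link with a reduced presentation, not every loop in $Y$ is dead, and \emph{no Conway torus has infinite cyclic image in $\Gamma$}. Since $\Gamma$ is torsion-free, the group of each Conway torus either embeds in $\Gamma$ or has trivial image. We will show that $\pi_1Y$ embeds in $\Gamma$. Here we treat one piece at a time.

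\begin{lemma}\label{fibers}
No regular fiber of a piece is dead, and the group of every Conway torus embeds in $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that the regular fiber of some piece is dead. Then the boundary tori of that piece have trivial image. The exceptional fibers are roots of the regular one, so they are dead too. The base has genus zero, so these loops generate the group of the piece, which therefore has trivial image. The fibers of the adjacent pieces are then dead as well. Since the pieces form a tree, it follows that every loop in $Y$ is dead, a contradiction. Every Conway torus contains a regular fiber, which gives the second assertion.
\end{proof}

Let $V$ be a component of the preimage of a piece in $\widetilde Y$. By Lemma \ref{fibers} all the fibers, regular or not, lift to lines. So $V\cong B_V\times\R$, where $B_V$ is an oriented surface which regularly covers the base orbifold of the piece. The regular fiber determines a pair of mutually inverse elements of $\Gamma$, which preserve $V$ and translate along these lines. Let $h_V$ be the positive one. The boundary components of $V$ are planes, and those of $B_V$ are lines.

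The base orbifold is not spherical, since in that case it would be closed and $\pi_1Y$ would be finite. Give it a hyperbolic or Euclidean metric with geodesic boundary which is invariant under the reflection, and lift this metric to $B_V$.

\begin{lemma}\label{planar}
Any two loops in $B_V$ have intersection number zero.
\end{lemma}

\begin{proof}
Lift them to loops $x$ and $y$ in $V$. Let $z$ be the annulus swept out by sliding $x$ along the fibers to $h_Vx$. Then
$$
c_+=\sum_{i\geq0}h_V^iz\qquad\text{and}\qquad c_-=-\sum_{i<0}h_V^iz
$$
are a positive and a negative chain with the same boundary. Their difference is the vertical cylinder over the first loop. Its intersection number with $y$ is, up to sign, the one we want. It vanishes by Lemma \ref{linking}.
\end{proof}

\begin{proposition}\label{pieces}
The group of each piece embeds in $\Gamma$.
\end{proposition}

\begin{proof}
We must show that $B_V$ is simply connected. Suppose that it is not. Since it has a cocompact group of isometries, it contains a shortest closed geodesic. Such a geodesic misses the boundary. It is simple, since a self-crossing would give a shorter essential loop.

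We claim that two shortest closed geodesics are equal or disjoint. Otherwise, by Lemma \ref{planar}, they cross in at least two points. On each of them take the shorter arc between these points. Distinct geodesic arcs with the same ends are not homotopic, so the two arcs form an essential loop. This loop has corners and is no longer than the geodesics, which contradicts minimality.

Let $\tilde c$ be a shortest closed geodesic. By (A3) the reflection of the base lifts to an isometry of $B_V$. So the images of $\tilde c$ under deck transformations and lifted reflections are pairwise equal or disjoint. In the base orbifold this leaves two possibilities.

\emph{First case: $\tilde c$ covers a simple closed curve $c$ which misses the cone points.} The curve $c$ meets the mirror, since otherwise it would lie in a disc without cone points and $\tilde c$ would be inessential. So $c$ meets its mirror image, and hence equals it. It is not contained in the mirror, so it meets the mirror in exactly two points.

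\emph{Second case: $\tilde c$ covers an arc joining two cone points of order two.} The ends of the arc lie on the mirror, so the arc equals its mirror image and is contained in the mirror. Let $c$ be the boundary of a thin invariant neighbourhood of the arc.

In both cases $c$ is an invariant simple closed curve which meets the mirror twice and is covered by an essential loop in $B_V$. So the torus $T$ over $c$ is covered by a cylinder in $V$, and its image in $\Gamma$ is infinite cyclic. The curve $c$ has infinite order in the orbifold group, so it does not bound a disc with at most one cone point. It is not parallel to a hole, because the boundary tori of the piece embed in $\Gamma$. Hence it has at least two special points on each side, and $T$ is a Conway torus. This contradicts our assumption.
\end{proof}

\begin{corollary}\label{hyperbolic}
If there is more than one piece, then every base orbifold is hyperbolic.
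\end{corollary}

\begin{proof}
Each base has a hole and at least three special points. So it is hyperbolic unless it is a disc with two cone points of order two. In that case the piece contains a branch curve, by Lemma \ref{branch}. This curve is dead by (A3), so it is null-homotopic by Proposition \ref{pieces}. This contradicts Lemma \ref{branch}.
\end{proof}

\section{Conclusion of the proof}\label{end}

We keep the assumptions of Section \ref{seif}.

\begin{proposition}\label{embeds}
The group $\pi_1Y$ embeds in $\Gamma$.
\end{proposition}

\begin{proof}
By Proposition \ref{pieces} we may assume that there is more than one piece. Let $\mathcal G$ be the graph with a vertex for each component $V$ of the preimage of a piece in $\widetilde Y$, and an edge for each plane between two of them. All these spaces are simply connected. So it is enough to show that $\mathcal G$ has no cycle.

Suppose that it has one. Let $\sigma$ be a shortest cycle, and let $m$ be its length. It is embedded, and $m\geq2$ because the pieces of $Y$ form a tree. Choose an edge $\Pi$ of $\sigma$, with ends $V$ and $V'$. Let $\Pi_-$ be the other edge of $\sigma$ at $V$, and $\Pi_+$ the other edge at $V'$. Put
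$$
h=h_V,\qquad h'=h_{V'},\qquad g=hh' .
$$
The elements $h$ and $h'$ act on the plane $\Pi$ as independent translations. So $g$ preserves $\Pi$, $V$ and $V'$. On $B_V$ the element $h$ acts trivially, while $h'$ acts as a non-trivial translation along the boundary line under $\Pi$. By Corollary \ref{hyperbolic} this translation preserves no other boundary line. Hence $g\Pi_-\neq\Pi_-$. In the same way $g\Pi_+\neq\Pi_+$.

\textbf{Claim:} the cycles $\sigma$ and $g\sigma$ have only $V$, $V'$ and $\Pi$ in common.

Suppose that $U$ is another common vertex. Leaving $V'$ through $\Pi_+$ and $g\Pi_+$, the two cycles reach $U$ after $p$ and $p'$ steps. These are distinct reduced paths with the same ends, so $p+p'\geq m$. Leaving $V$ through $\Pi_-$ and $g\Pi_-$, they reach $U$ after $m-1-p$ and $m-1-p'$ steps. For the same reason $2m-2-p-p'\geq m$. The two inequalities are incompatible. So a common edge other than $\Pi$ would be incident to $V$, and would equal both $\Pi_-$ and $g\Pi_-$. This proves the claim.

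Let $x$ be a loop in $\widetilde Y$ which follows $\sigma$ and crosses each of its planes once. Choose it so that, for each vertex $U$ of $\sigma$, the arc $x_U=x\cap U$ projects to the common perpendicular of the two corresponding boundary lines of $B_U$. This is possible because, in each plane, a fiber from one side meets a fiber from the other.

We construct a positive chain $c_+$ with boundary $x$. Slide each arc $x_U$ to infinity along the fibers, in the direction of $h_U$. It sweeps out a half-strip, which is a chain of the form \eqref{cone} with $r=1$. Consider a plane of $\sigma$, lying between $U$ and $U'$ and crossed by $x$ at a point $q$. The two adjacent half-strips meet it in the rays from $q$ in the directions $h_U$ and $h_{U'}$. These rays bound the quadrant
$$
q+\R_{\geq0}h_U+\R_{\geq0}h_{U'},
$$
which is a chain of the form \eqref{cone} with $r=2$. Let $c_+$ be the sum of all the half-strips and quadrants, oriented so that the rays cancel and the boundary is $x$. Using the elements $h_U^{-1}$ instead, we obtain a negative chain $c_-$ with the same boundary. The cycle $Z=c_+-c_-$ consists of the full vertical strips through the arcs $x_U$, and of two opposite quadrants in each plane of $\sigma$. Each has multiplicity $\pm1$.

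Now let $y=gx$, which follows $g\sigma$. By the claim, $y$ can meet $Z$ only in $V$, in $V'$ or on $\Pi$, and it avoids the other planes of $\sigma$. The projections of $x\cap V$ and $y\cap V$ to $B_V$ are perpendicular to the same boundary line at different points. So they are disjoint, and $y$ misses the strip in $V$. Likewise it misses the strip in $V'$. Finally, if $x$ crosses $\Pi$ at $q$, then $y$ crosses it once, at the point $q+h+h'$. This point is interior to the positive quadrant. Therefore $Z\cdot y=\pm1$, which contradicts Lemma \ref{linking}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
Suppose that no Conway torus has infinite cyclic image in $\Gamma$. By Proposition \ref{embeds}, every dead loop in $Y$ is null-homotopic. By (A3) this applies to the branch curves. But $\pi_1Y$ is infinite, since it has non-trivial image in a torsion-free group. This contradicts Lemma \ref{branch}.
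\end{proof}

\end{document}
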